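\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\normalfont(\roman*)}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Proj}{Proj}
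\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\link}{link}

\begin{document}

\title{Homotopy types of square-free Gr\"obner degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to homotopy, the simplicial complexes that arise from square-free Gr\"obner degenerations of complex projective varieties with rational singularities. They are exactly the simply connected $\QQ$-acyclic complexes. For normal varieties they are exactly the simply connected complexes. For smooth varieties, and more generally klt varieties, there is a further obstruction: the complex is $2$-connected, and hence contractible in dimension at most three. For klt varieties this is sharp, as we construct a Fano fourfold whose complex has $2$-torsion in its third homology group.
\end{abstract}

\maketitle

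\section{introduction}

Give $S=\CC[x_1,\dots,x_n]$ the standard grading, and suppose that a homogeneous prime ideal $I\subseteq S$ has a square-free initial ideal. Then $\mathrm{in}(I)$ is the Stanley-Reisner ideal $I_\Delta$ of a simplicial complex $\Delta$. The variety $X=\Proj(S/I)$ degenerates to $\Proj(S/I_\Delta)$ in a flat family $\XX\to\bfA^1$ that is trivial over $\GG_m$.

\begin{definition}
A simplicial complex $\Delta$ is a \textbf{square-free initial complex} of a projective variety $X$ if $X\cong\Proj(S/I)$ and $\mathrm{in}(I)=I_\Delta$ for some $S$, some $I$ and some term order.
\end{definition}

Constantinescu, De Negri and Varbaro asked which complexes arise in this way from smooth varieties \cite{CDNV}. Following a question of Conca and Varbaro \cite{CV}, they conjectured that any such complex is Cohen-Macaulay and acyclic over the base field. They proved this for degree reverse lexicographic orders, where $\Delta$ is a cone, and the case of curves was settled in \cite{HTVW}. Using mixed Hodge structures, Ramkumar proved the conjecture in characteristic zero, and showed that smoothness can be weakened.

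\begin{thm}[{\cite[Theorems 1.6 and 1.7]{Ram}}]\label{Ram_thm}
Every square-free initial complex of a projective variety with rational singularities is Cohen-Macaulay and acyclic over $\QQ$.
\end{thm}

This determines the rational cohomology of $\Delta$. It says nothing about the fundamental group or about torsion, and it does not tell us which complexes occur. Our first result answers these questions up to homotopy.

\begin{thm}\label{classification}
Let $K$ be a finite simplicial complex.
\begin{enumerate}
\item $K$ is homotopy equivalent to a square-free initial complex of a normal projective variety if and only if $K$ is simply connected.
\item $K$ is homotopy equivalent to a square-free initial complex of a projective variety with rational singularities if and only if $K$ is simply connected and $\QQ$-acyclic.
\end{enumerate}
In both cases the variety can be chosen to be rational.
\end{thm}

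In particular, any finite sequence of finite abelian groups occurs as $H_2(\Delta,\ZZ),H_3(\Delta,\ZZ),\dots$ in Theorem~\ref{Ram_thm}. Smooth varieties behave differently, in a way that rational cohomology does not detect. We say that $X$ is \textbf{klt} if $(X,B)$ is Kawamata log terminal for some effective $\QQ$-divisor $B$. Smooth varieties are klt, and klt varieties have rational singularities.

\begin{thm}\label{two_connected}
Let $\Delta$ be a square-free initial complex of a klt projective variety $X$. Then $\pi_1(\Delta)=\pi_2(\Delta)=0$. If $\dim X\leq3$, then $\Delta$ is contractible.
\end{thm}

Dual complexes of resolutions of klt singularities are contractible \cite{dFKX}, so one might expect $\Delta$ to be contractible in every dimension. This fails in the first case not covered by Theorem~\ref{two_connected}.

\begin{thm}\label{fourfold}
There is a klt Fano fourfold with a square-free initial complex $\Delta$ that is homotopy equivalent to the double suspension of $\RR\PP^2$. In particular, $H_3(\Delta,\ZZ)=\ZZ/2$, and $\Delta$ is neither acyclic nor Cohen-Macaulay in characteristic $2$.
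\end{thm}

The combinatorial type of $\Delta$ is more constrained than its homotopy type, as the next result shows.

\begin{thm}\label{restrictions}
Suppose that $X=\Proj(S/I)$ is a variety with rational singularities, and that $\mathrm{in}(I)=I_\Delta$ for a term order with $x_1>\dots>x_n$. For each $i$, the restriction of $\Delta$ to $\{i,\dots,n\}$ is either empty, or simply connected and $\QQ$-acyclic. If $\dim X=2$, then $\Delta$ is collapsible.
\end{thm}

The obstructions come from a resolution $\YY\to\XX$ of the total space. The natural map from the special fiber of $\YY$ to $\Delta$ is null-homotopic, so the topology of $\Delta$ is controlled by the fibers of the resolution. The main step toward Theorem~\ref{two_connected} is that these fibers have no nontrivial cyclic \'etale covers when $X$ is klt. Such a cover need not give a Du Bois degeneration. We show that it fails to do so only in the lowest cohomological degree, by adapting the diagram chase of Kov\'acs and Schwede \cite{KSa}, and then compare Euler characteristics.

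To realize homotopy types, we blow up a toric variety along an ample divisor in part of its boundary, and then contract that part of the boundary. This is modeled on the construction of singularities with prescribed dual complex by Kapovich and Koll\'ar \cite{KK,Kol}. Contracting to a point, as they do, would only produce suspensions here, so we contract onto a Stanley-Reisner scheme instead. The fourfold of Theorem~\ref{fourfold} is a bidouble cover of $\PP^4$, and is constructed in Section~\ref{Examples}.

\section*{Future Directions}
We do not determine which $2$-connected $\QQ$-acyclic homotopy types occur for klt varieties. Our fourfold is singular and only gives $2$-torsion, so the following remain open.

\begin{question}
Is every square-free initial complex of a smooth projective variety contractible? Can odd torsion occur for a klt variety?
\end{question}

\section{Face rings and Du Bois complexes}

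This section contains two tools. The first produces square-free initial ideals from degenerations to unions of toric varieties. The second is a vanishing theorem for deformations of schemes that are Du Bois after seminormalization.

\begin{notation}
We work over $\CC$, and varieties are integral. Topological statements refer to the analytic topology. Connected spaces are non-empty, and $|\Delta|$ is the geometric realization of $\Delta$. We use the nerve theorem in the form given in \cite[Theorem 10.6]{Bjorner}.
\end{notation}

\begin{definition}
A \textbf{cone complex} $\Pi$ is a finite collection of pointed rational polyhedral cones $\sigma\subseteq M_\sigma\otimes\RR$, glued along faces compatibly with the lattices $M_\sigma$, and carrying a compatible positive integral grading. We require each cone to embed in $\Pi$, but two cones may meet in several faces. We write $|\Pi|$ for the slice of degree one. The \textbf{face ring} is
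$$
\CC[\Pi]=\varprojlim_\sigma\CC[\sigma\cap M_\sigma].
$$
It has a basis $\{\theta_a\}$ indexed by the lattice points of $\Pi$. The element $\theta_a$ restricts to the monomial of $a$ on every cone containing $a$, and to zero on the other cones.
\end{definition}

The next lemma is a version of the relation between unimodular triangulations and square-free initial ideals; compare \cite[Chapter 8]{Sturmfels} and \cite{BR}.

\begin{lemma}\label{triangulate}
Let $R$ be a graded $\CC$-algebra with an increasing multiplicative filtration by graded subspaces, finite on each $R_m$. Suppose that $\gr R\cong\CC[\Pi]$ as graded algebras, and that each $\theta_a$ is homogeneous for the filtration degree. Then some Veronese subring of $R$ has a presentation $S/I$ with $\mathrm{in}(I)=I_\Delta$, where $\Delta$ is a triangulation of $|\Pi|$.
\end{lemma}

\begin{proof}
Apply the Knudsen-Mumford-Waterman theorem \cite[Chapter III, Theorem 4.1]{KKMS} to the barycentric subdivision of $\Pi$. For some $N$, it gives a regular unimodular triangulation $\Delta$ of the slice of degree $N$. Thus every lattice point $a$ of degree divisible by $N$ is uniquely a non-negative integral combination of the vertices of a simplex. Moreover, there is a function $h$ on $\Pi$ that is convex on each cone, and whose domains of linearity are the cones over the simplices of $\Delta$.

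Let $S$ have one variable $x_v$ for each vertex $v$, and map $x_v$ to a lift of $\theta_v$ in $R_N$. Give $x_v$ the filtration degree of $\theta_v$ as its weight. Order monomials of equal degree first by weight, then by $\sum h(v)$, and then by any term order.

For vertices $v_1,\dots,v_m$, restriction to each cone shows that
$$
\theta_{v_1}\cdots\theta_{v_m}=\sum_\sigma\theta_{a_\sigma},
$$
where $\sigma$ runs over the minimal cones containing all the $v_i$, and $a_\sigma$ is their sum in $\sigma$. If the $v_i$ span a simplex, then there is only one such cone, because $\Delta$ refines the barycentric subdivision. Hence the monomials outside $I_\Delta$ form a basis of $R^{(N)}$ adapted to the filtration. If the $v_i$ do not span a simplex, then $h(a_\sigma)<\sum h(v_i)$ for every $\sigma$. In this case $x_{v_1}\cdots x_{v_m}$ equals a combination of smaller basis monomials in $R$. Therefore the kernel of $S\to R^{(N)}$ has initial ideal $I_\Delta$.
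\end{proof}

We write $\DB_Z$ for the zeroth graded piece of the Du Bois complex of a reduced scheme $Z$. For a reduced closed subscheme $H$ there is a triangle $\DB_{Z,H}\to\DB_Z\to\DB_H$. Recall that $Z$ is Du Bois if $\OO_Z\to\DB_Z$ is a quasi-isomorphism, that this property is local in the analytic topology, and that $\DB_Z$ is unchanged by seminormalization. Stanley-Reisner schemes are Du Bois \cite[Remark 3.9]{Ram}. We also need the following results.

\begin{thm}\label{background}
Let $Z$ be a variety.
\begin{enumerate}
\item For every closed point $z$ and every $i$, the map $H^i_z(\OO_Z)\to H^i_z(\DB_Z)$ is surjective. This is the local dual of \cite[Theorem 3.3]{KSa}.
\item If $Z\setminus H$ has rational singularities, and $\pi:Y\to Z$ is a log resolution of $(Z,H)$, then $\DB_{Z,H}\cong R\pi_*\OO_Y(-\pi^{-1}(H)_{\mathrm{red}})$ \cite[Theorem A]{Park}.
\item If $Z\to\bfA^1$ is a flat projective family with geometrically integral generic fiber, the fiber $Z_0$ is Du Bois, and $Z\setminus Z_0$ has rational singularities, then $Z$ has rational singularities \cite[Theorem E]{KSb}.
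\end{enumerate}
\end{thm}

The first half of the following proof follows that of \cite[Theorem 4.1]{KSa}.

\begin{lemma}\label{vanishing}
Let $Z$ be a normal variety and let $H=V(t)$ be a reduced principal divisor through a closed point $z$. Suppose that $Z\setminus\{z\}$ has rational singularities, and that both $H\setminus\{z\}$ and the seminormalization of $H$ are Du Bois. Then $R^k\pi_*\OO_Y=0$ for every resolution $\pi:Y\to Z$ and every $k\geq2$.
\end{lemma}

\begin{proof}
By assumption, $\DB_H$ is a sheaf containing $\OO_H$, and the quotient is supported at $z$. Hence
\begin{equation}\label{inj_H}
H^j_z(\OO_H)\longrightarrow H^j_z(\DB_H)\quad\text{is injective for }j\geq2.
\end{equation}
The map $\OO_H\to\DB_H$ factors through $\mathscr A=\DB_Z\otimes^L\OO_H$, which is the cone of multiplication by $t$ on $\DB_Z$. Thus $\psi_j:H^j_z(\OO_H)\to H^j_z(\mathscr A)$ is also injective for $j\geq2$.

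We claim that $\varphi_i:H^i_z(\OO_Z)\to H^i_z(\DB_Z)$ is injective for $i\geq3$. Since local cohomology is $t$-power torsion, it is enough to consider $\alpha\in\ker\varphi_i$ with $t\alpha=0$. Then $\alpha$ is the boundary of some $\beta\in H^{i-1}_z(\OO_H)$. The boundary of $\psi_{i-1}(\beta)$ is $\varphi_i(\alpha)=0$, so $\psi_{i-1}(\beta)$ lifts to $H^{i-1}_z(\DB_Z)$. By Theorem~\ref{background}(i), it lifts further to some $\gamma\in H^{i-1}_z(\OO_Z)$. Since $\psi_{i-1}$ is injective, $\beta$ is the image of $\gamma$, and so $\alpha=0$.

Now compare the triangles $t\OO_Z\to\OO_Z\to\OO_H$ and $\DB_{Z,H}\to\DB_Z\to\DB_H$. The claim, \eqref{inj_H}, the surjectivity of $\varphi_{i-1}$ and the four lemma show that $H^i_z(t\OO_Z)\to H^i_z(\DB_{Z,H})$ is injective for $i\geq3$. We may assume that $\pi$ is a log resolution of $(Z,H)$. By Theorem~\ref{background}(ii), the map $t\OO_Z\to\DB_{Z,H}$ factors through $R\pi_*(t\OO_Y)$. Dividing by $t$, we see that the last map in the exact sequence
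$$
H^k_z(R\pi_*\OO_Y)\longrightarrow(R^k\pi_*\OO_Y)_z\longrightarrow H^{k+1}_z(\OO_Z)\longrightarrow H^{k+1}_z(R\pi_*\OO_Y)
$$
is injective for $k\geq2$. Here we used that the higher direct images are supported at $z$. The first term vanishes for $k<\dim Z$, by Grauert-Riemenschneider vanishing and duality. For $k\geq\dim Z$ the direct image vanishes for dimension reasons.
\end{proof}

Covers of Stanley-Reisner singularities satisfy the hypothesis on the seminormalization.

\begin{lemma}\label{SR_cover}
Let $\Lambda$ be a pure simplicial complex of dimension at least one. Let $(H,z)\to(\Spec\CC[\Lambda],0)$ be a finite surjective map of reduced analytic germs that is \'etale away from $z$. Then the seminormalization of $(H,z)$ is $(\Spec\CC[\wt\Lambda],0)$ for a finite covering space $\wt\Lambda\to\Lambda$.
\end{lemma}

\begin{proof}
For a facet $\sigma$, the punctured germ $\CC^\sigma\setminus0$ is simply connected, since $|\sigma|\geq2$. Hence the cover is trivial over $\CC^\tau\setminus0$ for every non-empty face $\tau$. The pairs consisting of a face $\tau$ and a sheet over $\CC^\tau\setminus0$ are the faces of a covering space $\wt\Lambda$ of $\Lambda$. By construction, $\Spec\CC[\wt\Lambda]\setminus0$ and $H\setminus z$ are isomorphic covers of the punctured germ. The isomorphism extends to a homeomorphism of germs. Since Stanley-Reisner germs are seminormal, this homeomorphism is holomorphic and is the seminormalization.
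\end{proof}

\section{Degenerations and homotopy groups}

We now prove the restrictions on $\Delta$. Throughout this section, $X=\Proj(S/I)$ is a normal variety, $\mathrm{in}(I)=I_\Delta$, and $t:\XX\to\bfA^1$ is the Gr\"obner degeneration.

Since $\XX_0$ is a reduced Cartier divisor with normal complement, $\XX$ is normal. If $X$ has rational singularities, then so does $\XX$, by Theorem~\ref{background}(iii). The map
$$
\mu:\XX_0\longrightarrow|\Delta|,\qquad[a_1:\dots:a_n]\longmapsto\frac{(|a_1|,\dots,|a_n|)}{|a_1|+\dots+|a_n|}
$$
has a section, given by the points with non-negative real coordinates. Thus $|\Delta|$ is a retract of $\XX_0$.

Fix a resolution $\wt X\to X$. Choose a resolution $\pi:\YY\to\XX$ such that $\YY|_{\GG_m}=\wt X\times\GG_m$ and $D=\pi^{-1}(\XX_0)_{\mathrm{red}}$ has simple normal crossings.

\begin{lemma}\label{null}
The map $\mu\circ\pi:D\to|\Delta|$ is null-homotopic.
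\end{lemma}

\begin{proof}
Let $\mathcal P$ be the poset of closed strata of $D$, whose order complex $|\mathcal P|$ subdivides the dual complex of $D$. The homotopy type of the dual complex of a simple normal crossing divisor is unchanged by a proper birational modification that is an isomorphism on its complement \cite{Thuillier,Payne}. The pairs $(\YY,D)$ and $(\wt X\times\bfA^1,\wt X\times0)$ have a common modification of this kind. Hence $|\mathcal P|$ is contractible.

Let $B\subseteq D\times|\mathcal P|$ be the union of the sets $C_0\times|C_0\subset\dots\subset C_k|$ over all chains in $\mathcal P$. Each point of $D$ lies in a unique smallest stratum. Therefore the fibers of $B\to D$ are cones, and this map is a homotopy equivalence.

For $C\in\mathcal P$, the image $\pi(C)$ is irreducible. Thus there is a smallest face $\tau(C)\in\Delta$ whose coordinate subspace contains $\pi(C)$. The assignment $C\mapsto\tau(C)$ preserves inclusions, so sending $C$ to the barycenter of $\tau(C)$ defines a map $|\mathcal P|\to|\Delta|$. Both $B\to D\to|\Delta|$ and $B\to|\mathcal P|\to|\Delta|$ send $C_0\times|C_0\subset\dots\subset C_k|$ into the simplex $\tau(C_k)$. They are therefore linearly homotopic, and the second factors through a contractible space.
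\end{proof}

\begin{prop}\label{simply_connected}
The complex $\Delta$ is simply connected.
\end{prop}

\begin{proof}
By Zariski's main theorem, $D$ is connected, and the proper surjection $D\to\XX_0$ has connected fibers. Hence it is surjective on fundamental groups. So is the retraction $\mu$, and the composition is trivial by Lemma~\ref{null}.
\end{proof}

To go one degree further, we need to control the first cohomology of the fibers of $\pi$.

\begin{prop}\label{no_covers}
If $X$ is klt, then $R^1\pi_*(\ZZ/p)=0$ for every prime $p$.
\end{prop}

\begin{proof}
This sheaf is constructible, its stalks are the groups $H^1(\pi^{-1}(x),\ZZ/p)$, and it does not depend on the resolution. A resolution of a klt germ is simply connected \cite{Takayama}, so the closure $\Sigma$ of its support lies in $\XX_0$. Suppose that $\Sigma\neq\emptyset$.

We first reduce to an isolated point. Choose an irreducible component $\Sigma'$ of $\Sigma$, and cut $\XX$ by $\dim\Sigma'$ general very ample divisors. By Bertini's theorem, the resulting slice $V$ has rational singularities, $\pi^{-1}(V)\to V$ is a resolution, and $V$ is transversal to the torus orbits of $\XX_0$. Choose $x\in V\cap\Sigma'$. After shrinking $V$, the sheaf $R^1\pi_*(\ZZ/p)$ is non-zero at $x$ and zero at all other points of $V$.

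If $x$ lies in the orbit $O_\tau$, then $\XX_0$ is isomorphic to $\Spec\CC[\link\tau]\times O_\tau$ near $x$. By transversality, $V_0=V\cap\XX_0$ is smooth over $\Spec\CC[\link\tau]$ at $x$. Thus the analytic germ $(V_0,x)$ is $(\Spec\CC[\Lambda],0)$, where $\Lambda$ is the join of $\link\tau$ with a possibly empty simplex. Since $V_0$ is a Cartier divisor, $\Lambda$ is pure of dimension $\dim V-2$.

Choose a projective resolution $\rho:Y\to V$ such that $E=\rho^{-1}(x)_{\mathrm{red}}$ has simple normal crossings. Since $H^1(E,\ZZ/p)\neq0$, there is a connected cyclic \'etale cover $E'\to E$ of degree $p$. By proper base change, after replacing $V$ with an \'etale neighborhood of $x$ in which $x$ has a single preimage, it extends to a cyclic \'etale cover $Y'\to Y$. Let
$$
Y'\xrightarrow{\ \rho'\ }Z\longrightarrow V
$$
be the Stein factorization. Then $Z$ is normal, $\rho'$ is a resolution, and there is a single point $z$ over $x$. Since $R^1\rho_*(\ZZ/p)$ vanishes away from $x$, the cover descends to $V\setminus\{x\}$. In other words, $Z\to V$ is \'etale away from $z$.

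We claim that $R^k\rho'_*\OO_{Y'}=0$ for $k\geq2$. This is automatic if $\dim V\leq2$. Otherwise, let $H=V(t)\subseteq Z$. Away from $z$, the variety $Z$ has rational singularities and $H$ is Du Bois. The divisor $H$ has no embedded point at $z$, because $Z$ is normal. By Lemma~\ref{SR_cover}, its seminormalization is Du Bois. The claim now follows from Lemma~\ref{vanishing}.

Since $E'$ is projective and Du Bois, the map $H^k(E',\CC)\to H^k(E',\OO_{E'})$ is surjective. Its source is $(R^k\rho'_*\CC)_z$, so it factors through the stalk of the analytic sheaf $R^k\rho'_*\OO_{Y'}$. Hence $H^k(E',\OO_{E'})=0$ for $k\geq2$. The same argument gives $H^k(E,\OO_E)=0$ for $k\geq1$, because $V$ has rational singularities. Euler characteristics are multiplicative in finite \'etale covers, so
$$
p=p\,\chi(E,\OO_E)=\chi(E',\OO_{E'})=1-\dim H^1(E',\OO_{E'})\leq1.
$$
This is a contradiction.
\end{proof}

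\begin{proof}[Proof of Theorem~\ref{two_connected}]
The map $D\to\XX_0$ has connected fibers, and its first direct image with coefficients in $\ZZ/p$ vanishes by Proposition~\ref{no_covers}. The Leray spectral sequence then shows that $H^2(\XX_0,\ZZ/p)\to H^2(D,\ZZ/p)$ is injective. Since $\mu$ is a retraction, $H^2(\Delta,\ZZ/p)\to H^2(D,\ZZ/p)$ is injective as well. It is zero by Lemma~\ref{null}. Thus $H^2(\Delta,\ZZ/p)=0$ for every prime $p$, which gives $H_2(\Delta,\ZZ)=0$. By Proposition~\ref{simply_connected} and the Hurewicz theorem, $\pi_1(\Delta)=\pi_2(\Delta)=0$.

If $\dim X\leq3$, then $\dim\Delta\leq3$ and $H_3(\Delta,\ZZ)$ is free. It therefore vanishes by Theorem~\ref{Ram_thm}, and $\Delta$ is contractible by Whitehead's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restrictions}]
Write $\Delta_i$ for the restriction to $\{i,\dots,n\}$, and assume that it is non-empty. Choose even integers $w_1>\dots>w_n>0$ with $\mathrm{in}_w(I)=I_\Delta$, and use them to define $\XX$. Let $F_\bullet$ be the filtration of $R=S/I$ by $w$-weight, put $c=w_i+1$, and set
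$$
R^{\leq c}=\bigoplus_{m\geq0}F_{cm}R_m.
$$
The homogeneous coordinate ring of $\XX$ is $\bigoplus_{m,e}F_eR_m$. The ring $R^{\leq c}$ is its ring of invariants for the action of $\GG_m$ with weights $e-cm$. Hence $\Proj R^{\leq c}$ is a good quotient of an open subset of $\XX$, and it has rational singularities by Boutot's theorem \cite{Boutot}.

The ring $\gr R^{\leq c}$ is the face ring of the polyhedral complex $|\Delta|\cap\{w\leq c\}$. By Lemma~\ref{triangulate}, Proposition~\ref{simply_connected} and Theorem~\ref{Ram_thm}, this complex is simply connected and $\QQ$-acyclic. It deformation retracts linearly onto $|\Delta_i|$, which proves the first assertion.

Suppose that $\dim X=2$, that $i$ is a vertex, and that $\Delta_{i+1}$ is non-empty. By the Mayer-Vietoris sequence, the link of $i$ in $\Delta_i$ is a $\QQ$-acyclic graph, that is, a tree. Therefore $\Delta_i$ collapses onto $\Delta_{i+1}$, and $\Delta$ collapses onto its last vertex.
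\end{proof}

\section{Realizing homotopy types}

In this section we construct the varieties in Theorem~\ref{classification}. To treat both parts at once, we call a compact polyhedron \textbf{good} if it is connected, in case (i), or $\QQ$-acyclic, in case (ii). If a piecewise linear map of compact polyhedra has good fibers, then the preimage of a good subpolyhedron is good. In case (ii), this is the Vietoris-Begle theorem.

\begin{definition}
A \textbf{good cover} of a finite simplicial complex $C$ is a finite cover by non-empty subcomplexes $(C_v)_{v\in V}$ such that $C_U=\bigcap_{v\in U}C_v$ is empty or good for every non-empty $U\subseteq V$. Its \textbf{nerve} is the complex of those $U$ for which $C_U\neq\emptyset$.
\end{definition}

\begin{lemma}\label{cover}
Every good and simply connected finite complex $K$ is homotopy equivalent to the nerve of a good cover of a contractible complex.
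\end{lemma}

\begin{proof}
Up to homotopy, $K$ is obtained from a point by finitely many steps, each of which takes the mapping cone of a map from a good polyhedron. In case (i), use a cell structure without $1$-cells \cite[Proposition 4C.1]{Hatcher}. In case (ii), use a homology decomposition \cite[Theorem 4H.3]{Hatcher}; the Moore spaces that appear are $\QQ$-acyclic, because the reduced homology of $K$ is finite. The lemma is clear for a point, so it suffices to carry out one step.

Let $(C_v)$ be a good cover of a contractible complex $C$, with nerve $\mathcal N$. Let $\ell:L\to|\mathcal N|$ be a piecewise linear map from a good polyhedron. Put
$$
B=\bigcup_{U\in\mathcal N}C_U\times|U|\subseteq C\times|\mathcal N|.
$$
The fibers of $B\to C$ are simplices, so $B$ is contractible. The fibers of $B\to|\mathcal N|$ are the good polyhedra $C_U$. Embed $L$ in a cube $[0,1]^r$, and then in $Y=|\mathcal N|\times[0,1]^r$ as the graph of $\ell$. The projection $f:B\times[0,1]^r\to Y$ has contractible source and good fibers.

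Triangulate $Y$ so that $L$ is a subcomplex. Cover $Y$ by $L$ and by the closed stars of its vertices in the barycentric subdivision. A collection of stars intersects exactly when their vertices span a simplex $\sigma$, and the intersection is then a cone. This cone meets $L$ exactly when $\sigma\in L$, and it then meets $L$ in a cone. Thus the cover is good, and its nerve is $Y\cup\mathrm{cone}(L)$, which is homotopy equivalent to the mapping cone of $\ell$. The preimages under $f$ form a good cover with the same nerve.
\end{proof}

\begin{prop}\label{realize}
Let $(C_v)_{v\in V}$ be a good cover of a contractible complex $C$, with nerve $\mathcal N$. There is a normal rational projective variety $X$ with a square-free initial complex homotopy equivalent to $\mathcal N$. In case \textup{(ii)}, $X$ has rational singularities.
\end{prop}

\begin{proof}
\emph{The construction.} Let $[n]$ be the disjoint union of $V$, the vertex set $C^0$ of $C$, and one additional element. For a non-empty face $c$ of $C$, define
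$$
\phi(c)=\{v\in V:c\in C_v\},\qquad A_c=\phi(c)\cup(C^0\setminus c).
$$
Then $A_c$ is a non-empty proper subset of $[n]$, and $A_c\subseteq A_{c'}$ if and only if $c'\subseteq c$.

Let $T$ be the permutohedral toric variety of dimension $n-1$. It is smooth and projective. Its invariant prime divisors $D_A$ are indexed by the non-empty proper subsets $A\subset[n]$, and a collection of them intersects exactly when the subsets form a chain. Put $E=\sum_cD_{A_c}$, with equation $s_E$. Let $P$ be a dilate of the permutohedron whose line bundle $N$ is such that $N(E)$ is very ample. Let $P_0=\conv(e_v:v\in V)$. The fan of $T$ refines the normal fan of $P_0$. We write $P^A$ and $P_0^A$ for the faces on which $\sum_{i\in A}x_i$ is maximal, so that
$$
P_0^{A_c}=\conv(e_v:v\in\phi(c)).
$$

Let $W$ be the projective toric variety of the lattice polytope
$$
Q=\{(x,s):0\leq s\leq1,\ x\in P_0+sP\}.
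$$
The $\PP^1$-bundle $q:\wt W=\PP_T(\OO_T\oplus N)\to T$ has a birational toric morphism $g:\wt W\to W$. It has two invariant sections $T_+=V(y)$ and $T_-=V(z)$, with $T_+\sim T_-+q^*N$. The section $T_+$ corresponds to the facet $F_+=\{s=1\}$. The section $T_-$ maps onto the stratum of the face $P_0\times\{0\}$, and $g$ is an isomorphism away from $T_-$. The divisor $q^*D_{A_c}$ corresponds to the facet
$$
F_c=\{(x,s)\in Q:x\in P_0^{A_c}+sP^{A_c}\}.
$$
Choose a general section $h$ of $N(E)$, and consider the linearly equivalent divisors
$$
\wt D=V(y\,s_E),\qquad\wt X=V(y\,s_E-z\,h)
$$
on $\wt W$. The divisor $\wt X$ is integral and birational to $T$. Since $E+V(h)$ has simple normal crossings, at each point $\wt X$ is either smooth or \'etale locally of the form $x_1\cdots x_k=zh$, where $x_1,\dots,x_k,z,h$ are part of a coordinate system. These are normal toric singularities, so $\wt X$ has rational singularities. We set $X=g(\wt X)$, which is birational to $\wt X$.

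\emph{The singularities of $X$.} For a cone $\tau$ of the fan of $W$, let $\Gamma_\tau$ be the simplicial complex of those cones of $\wt W$ that lie in $\tau$ and are spanned by rays of components of $\wt D$. We claim that $\Gamma_\tau$ is empty or good. Let $G$ be the face of $Q$ with normal cone $\tau$. If $G\not\subseteq P_0\times\{0\}$, then $\tau$ is a cone of $\wt W$, and $\Gamma_\tau$ is empty or a simplex. Otherwise $G=\conv(e_v:v\in U)\times\{0\}$ for some $U\subseteq V$. In this case $G\not\subseteq F_+$, and $G\subseteq F_c$ if and only if $c\in C_U$. Hence $\Gamma_\tau$ is the barycentric subdivision of $C_U$, which proves the claim.

Let $W_\tau\subseteq W$ be the affine chart of $\tau$. Resolve $\OO_{\wt D}$ by the structure sheaves of the closed strata of $\wt D$. Over $W_\tau$, the stratum of a cone $\sigma\in\Gamma_\tau$ is a toric variety whose fan has convex support. Its structure sheaf has no higher cohomology \cite[Theorem 9.2.3]{CLS}, and its global functions are spanned by the characters in $\tau^\vee\cap\sigma^\perp$. Therefore
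$$
H^i(\wt D\cap g^{-1}(W_\tau),\OO_{\wt D})=\bigoplus_{m\in\tau^\vee}H^i(\Gamma_{\tau\cap m^\perp},\CC),
$$
where $m$ runs over lattice points. By the claim, $\OO_W\to g_*\OO_{\wt D}$ is surjective. In case (ii), we also have $R^ig_*\OO_{\wt D}=0$ for $i>0$.

Since $Rg_*\OO_{\wt W}=\OO_W$, it follows that $R^ig_*\OO_{\wt W}(-\wt D)=0$ for $i=1$, and for all $i\geq1$ in case (ii). The same then holds for the isomorphic sheaf $\OO_{\wt W}(-\wt X)$. Thus $\OO_W\to g_*\OO_{\wt X}$ is surjective, so $\OO_X=g_*\OO_{\wt X}$ and $X$ is normal. In case (ii), we obtain $Rg_*\OO_{\wt X}=\OO_X$, so $X$ has rational singularities.

\emph{The degeneration.} Let $\mathscr L$ be the pullback to $\wt W$ of the line bundle of $Q$, and put
$$
R_W=\bigoplus_{m\geq0}H^0(\wt W,\mathscr L^m),\qquad J=\bigoplus_{m\geq0}H^0(\wt W,\mathscr L^m(-\wt D)).
$$
The ideal of $X$ in $R_W$ is $(y\,s_E-z\,h)J$. Its initial ideal with respect to the degree in $y$ is $y\,s_EJ$. This is spanned by the lattice points in the cone over $Q$ that do not lie over
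$$
|\Pi|=F_+\cup\bigcup_cF_c.
$$
By Lemma~\ref{triangulate}, $X$ has a square-free initial complex that triangulates $|\Pi|$.

\emph{The homotopy type.} Cover $|\Pi|$ by the convex sets $F_+$ and $F_c$. A collection of facets $F_c$ has a common point on $F_+$, or at any height $s>0$, exactly when the faces $c$ form a chain. It has a common point at height zero exactly when the sets $\phi(c)$ intersect, and this holds for every chain. Hence the nerve is $\mathcal N'\cup\mathrm{cone}(C')$. Here $\mathcal N'$ consists of the sets of faces lying in a common $C_v$, and $C'\subseteq\mathcal N'$ is the barycentric subdivision of $C$. Since $C'$ is contractible, $|\Pi|$ is homotopy equivalent to $\mathcal N'$. Finally, $\mathcal N'$ is covered by one simplex for each $v\in V$, whose vertices are the non-empty faces of $C_v$. The nerve of this cover is $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
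The conditions are necessary by Proposition~\ref{simply_connected} and Theorem~\ref{Ram_thm}. They are sufficient by Lemma~\ref{cover} and Proposition~\ref{realize}.
\end{proof}

\section{Examples}\label{Examples}

We start with two examples that separate the conditions in our theorems.

\begin{example}
A circle is a square-free initial complex of the nodal cubic \cite[Section 5]{Ram}, but not of any normal variety. The complex $\RR\PP^2$ is Cohen-Macaulay and acyclic over $\QQ$, and it does not arise from a normal variety either. Up to homotopy, its suspension arises from a variety with rational singularities, by Theorem~\ref{classification}. It does not arise from a klt variety, by Theorem~\ref{two_connected}.
\end{example}

\begin{example}
A triangulation of the dunce hat is contractible and Cohen-Macaulay over every field, but it is not collapsible. By Theorem~\ref{restrictions}, it is not a square-free initial complex of a variety with rational singularities.
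\end{example}

We now construct the fourfold of Theorem~\ref{fourfold}. Let $A=\CC[u,c_1,c_2,c_3,s]$, choose general quadrics $q_1,q_2,q_3\in A$, and put
$$
f_i=uc_i^2+c_1c_2c_3+sq_i.
$$
In what follows, $\{i,j,k\}=\{1,2,3\}$. Let $R=A\oplus Aw_1\oplus Aw_2\oplus Aw_3$, with $\deg w_k=3$ and
$$
w_k^2=f_if_j,\qquad w_iw_j=f_kw_k.
$$
Then $X=\Proj R$ is the cover of $\PP^4$ with group $G=(\ZZ/2)^2$ branched along the three cubics; see \cite{Pardini}. Let $\chi_k$ be the character by which $G$ acts on $w_k$, and let $g_k$ generate its kernel.

\begin{lemma}\label{Fano}
The scheme $X$ is a klt Fano fourfold.
\end{lemma}

\begin{proof}
By Bertini's theorem, $V(f_1f_2f_3)$ has simple normal crossings away from $H=V(s)$, and it does not contain $H$. Hence it is reduced, and $X$ is a normal variety. The divisor $K_X$ is the pullback of $K_{\PP^4}+B$, where $B=\frac12V(f_1f_2f_3)$. This has degree $-\frac12$, so it remains to show that $(\PP^4,B)$ is klt along $H$. It is enough to show that $(H,B|_H)$ is log canonical. Indeed, $(\PP^4,H+B)$ is then log canonical near $H$ by inversion of adjunction \cite{Kawakita}, so every divisor centered in $H$ has positive log discrepancy for $(\PP^4,B)$.

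On $H\cong\PP^3$ we have $f_i=c_1c_2c_3(1+y_i)$, where the characters $y_i=uc_i/(c_jc_k)$ are independent. Take a smooth toric modification on which each $y_i$ is a morphism to $\PP^1$. The toric boundary and the three divisors $y_i=-1$ have simple normal crossings there, so we only need to check toric divisors. Such a divisor is given by non-negative weights $(\nu_0,\nu_1,\nu_2,\nu_3)$ on $(u,c_1,c_2,c_3)$, one of which is zero. With $\nu=\nu_1+\nu_2+\nu_3$, its log discrepancy is
$$
\nu_0+\nu-\frac12\sum_{i=1}^3\min(\nu_0+2\nu_i,\nu).
$$
The sum is at most $2\nu$ if $\nu_0=0$, and at most $\nu_0+2\nu$ if some other $\nu_i$ is zero. In both cases the log discrepancy is non-negative.
\end{proof}

The degeneration combines two weights on $A$, one selecting the terms $uc_i^2$ and the other selecting $c_1c_2c_3$. For an exponent vector $a=(a_u,a_1,a_2,a_3,a_s)\in\RR^5_{\geq0}$, put $\lambda(a)=a_s-a_1-a_2-a_3$. Divide the orthant into the cones $\sigma_+=\{\lambda\geq0\}$ and $\sigma_-=\{\lambda\leq0\}$, and define subgroups of $G$ by
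$$
G_a=\begin{cases}
\langle g_i:a_i=0\rangle&\text{if }\lambda(a)>0\text{ and }a_u>0,\\
0&\text{if }\lambda(a)<0\text{ and }a_1a_2a_3>0,\\
G&\text{otherwise.}
\end{cases}
$$
These groups are constant on the relative interior of each face, and increase on passing to a smaller face. As in the construction of small covers \cite{DJ}, we obtain a cone complex $\Pi$ from $(\sigma_+\cup\sigma_-)\times G$ by identifying $(a,g)$ with $(a,g')$ whenever $g-g'\in G_a$.

\begin{lemma}\label{graded}
The ring $R$ has a filtration satisfying the hypotheses of Lemma~\ref{triangulate}, with $\gr R\cong\CC[\Pi]$.
\end{lemma}

\begin{proof}
The ring $R$ has a basis consisting of the elements $x^a$ and $x^aw_k$, where $x^a$ is a monomial of $A$. Assign two sets of weights as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc|cc}
&$u$&$c_i$&$s$&$w_k$&$\mathrm{in}(f_i)$&$m_k^{\pm}$\\
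\hline
$\omega_+$&$0$&$-1$&$-9$&$-2$&$uc_i^2$&$uc_ic_j$\\
$\omega_-$&$0$&$1$&$-11$&$3$&$c_1c_2c_3$&$c_1c_2c_3$
\end{tabular}
\end{center}
Since $f_i$ and $w_k$ have the same top weight, each row defines a multiplicative filtration on $R$. The relations of $\gr_{\omega_\pm}R$ are those of $R$ with $f_i$ replaced by $\mathrm{in}(f_i)$. Hence, for each $g\in G$, there is a homomorphism of $A$-algebras
$$
\iota_{\pm,g}:\gr_{\omega_\pm}R\longrightarrow A,\qquad w_k\longmapsto\chi_k(g)\,m_k^{\pm}.
$$

Filter $R$ by the intersection of the two filtrations, so that a basis element has weight $\max(\omega_+,\omega_-)$. The natural homomorphism $\gr R\to\gr_{\omega_\pm}R$ keeps a basis element if $\omega_\pm$ attains this maximum, and kills it otherwise. The difference $\omega_+-\omega_-$ equals $2\lambda(a)$ on $x^a$, and $2\lambda(a)-5$ on $x^aw_k$. Composing with the maps $\iota_{\pm,g}$, we find the following.

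The element $x^a$ maps to $x^a$ on all copies of the cones that contain $a$, and to zero on the others. If $\lambda(a)\geq3$, then $x^aw_k$ maps to $\chi_k(g)x^am_k^+$ on $\sigma_+\times\{g\}$, and to zero on $\sigma_-\times\{g\}$. The exponents $b$ obtained in this way are exactly those with $\lambda(b),b_u,b_i,b_j>0$. If $\lambda(a)\leq2$, then $x^aw_k$ maps to $\chi_k(g)x^am_k^-$ on $\sigma_-\times\{g\}$, and to zero on $\sigma_+\times\{g\}$. The exponents $b$ obtained are exactly those with $\lambda(b)<0$ and $b_1,b_2,b_3>0$.

These two sets of exponents together consist of the lattice points $b$ for which $\chi_k$ is trivial on $G_b$. Thus our basis of $\gr R$ maps bijectively onto the elements
$$
\sum_{g\in G/G_b}\chi(g)\,\theta_{(b,g)},
$$
where $b\in\ZZ^5_{\geq0}$ and $\chi$ is a character of $G/G_b$. They form a basis of $\CC[\Pi]$, so we obtain an isomorphism of algebras. The weight of such an element depends only on $b$, so each $\theta_{(b,g)}$ is homogeneous.
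\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourfold}]
By Lemmas~\ref{triangulate}, \ref{Fano} and \ref{graded}, the klt Fano fourfold $X$ has a square-free initial complex $\Delta$ triangulating $|\Pi|$. Write $|\Pi|=\Pi_+\cup\Pi_-$, where $\Pi_\pm$ is the part over $\sigma_\pm$.

The space $\Pi_-$ consists of four copies of a convex polytope, glued along the union of the facets $a_1=0$, $a_2=0$, $a_3=0$ and $\lambda=0$. These facets all contain the vertex $(1,0,0,0,0)$, so their union is contractible, and so is $\Pi_-$. The intersection $\Pi_+\cap\Pi_-$ is the facet $\lambda=0$. Hence $|\Pi|$ is homotopy equivalent to $\Pi_+$.

The cone $\sigma_+$ is simplicial, with coordinates $a_u,\lambda,a_1,a_2,a_3$. The subcomplex $\{a_u\lambda=0\}$ of $\Pi_+$ is a union of two facets of a simplex, so it is contractible. Collapsing it to a point shows that $\Pi_+$ is homotopy equivalent to the one-point compactification of its complement. After rescaling so that $a_u+\lambda=1$, this complement is
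$$
(0,1)\times\bigl((\RR^3_{\geq0}\times G)/{\sim}\bigr)\cong(0,1)\times(\RR^3/\pm1).
$$
Indeed, since $g_1+g_2+g_3=0$, we can identify $G$ with the group of coordinate sign changes of $\RR^3$ modulo $-1$. The space $\RR^3/\pm1$ is the open cone over $\RR\PP^2$, so the one-point compactification is the double suspension of $\RR\PP^2$.

In particular, $H_3(\Delta,\ZZ)=\ZZ/2$. Since $\dim\Delta=4$ and $H_3(\Delta,\ZZ/2)\neq0$, Reisner's criterion shows that $\Delta$ is not Cohen-Macaulay in characteristic $2$.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[Bj\"o95]{Bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[Bou87]{Boutot} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BR05]{BR} M.~Brun and T.~R\"omer, \emph{Subdivisions of toric complexes}, J. Algebraic Combin. \textbf{21} (2005), 423--448.

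\bibitem[CDNV20]{CDNV} A.~Constantinescu, E.~De Negri and M.~Varbaro, \emph{Singularities and radical initial ideals}, Bull. Lond. Math. Soc. \textbf{52} (2020), 674--686.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[CV20]{CV} A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem[dFKX17]{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

\bibitem[DJ91]{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem[Hat02]{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HTVW25]{HTVW} H.~Huang, Y.~Tarasova, M.~Varbaro and E.~Witt, \emph{Smooth Herzog projective curves}, arXiv:2512.00584.

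\bibitem[Kaw07]{Kawakita} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KK14]{KK} M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem[Kol12]{Kol} J.~Koll\'ar, \emph{Dual graphs of exceptional divisors}, arXiv:1203.2611.

\bibitem[KS16a]{KSa} S.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. \textbf{70} (2016), 49--65.

\bibitem[KS16b]{KSb} S.~Kov\'acs and K.~Schwede, \emph{Inversion of adjunction for rational and Du Bois pairs}, Algebra Number Theory \textbf{10} (2016), 969--1000.

\bibitem[Par91]{Pardini} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

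\bibitem[Par23]{Park} S.~G.~Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[Pay13]{Payne} S.~Payne, \emph{Boundary complexes and weight filtrations}, Michigan Math. J. \textbf{62} (2013), 293--322.

\bibitem[Ram26]{Ram} R.~Ramkumar, \emph{Hodge theory and Gr\"obner degenerations}, arXiv:2610.34641.

\bibitem[Stu96]{Sturmfels} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[Tak03]{Takayama} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003), 825--836.

\bibitem[Thu07]{Thuillier} A.~Thuillier, \emph{G\'eom\'etrie toro\"idale et g\'eom\'etrie analytique non archim\'edienne}, Manuscripta Math. \textbf{123} (2007), 381--451.

\end{thebibliography}

\end{document}
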